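\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[Asymptotic expansion for the one-phase Muskat problem]{Asymptotic Expansion of Large Solutions to the One-Phase Muskat Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The one-phase Muskat problem with infinite depth is considered in every dimension, for an arbitrary initial fluid region lying between two horizontal half-spaces.
After a time proportional to the initial oscillation, the interface is shown to be a convergent power series in a solution of the linear equation $\partial_t h+(-\Delta)^{1/2}h=0$.
For localized data this gives an asymptotic expansion of every order in $L^q$, $1\le q\le\infty$.
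The expansion contains no logarithms, and it converges when the perturbation is compactly supported.
The exact decay rate of every perturbation with a finite first moment is also determined.
\end{abstract}
\maketitle

\section{Introduction}
We consider the one-phase Muskat problem
\begin{equation}\label{M}
\left\{
\begin{array}{ll}
\partial_t f+G(f)f=0, & t>0,\ x\in\R^n,\\
f(0,x)=f_0(x), & x\in\R^n,
\end{array}
\right.
\end{equation}
where $n\ge1$.
A fluid fills the region $\{y<f(t,x)\}$ of a porous medium and moves under gravity according to Darcy's law.
The Dirichlet--Neumann operator is given by $G(f)f=(\partial_y\phi-\nabla f\cdot\nabla\phi)|_{y=f}$, where $\phi$ is the bounded harmonic function in the fluid that equals $f$ on the boundary.
Since $G(0)=\Lambda:=(-\Delta)^{1/2}$, the fundamental solution of the linearized equation is the Poisson kernel
\[
P(t,x)=\kappa_n\,t\,(t^2+|x|^2)^{-\frac{n+1}2},\qquad \kappa_n=\pi^{-\frac{n+1}2}\Gamma(\tfrac{n+1}2).
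\]

Dong, Gancedo and Nguyen \cite{DGN1,DGN2} constructed global solutions for periodic Lipschitz data of any size when $n=1,2$.
Schwab, Tu and Turanova \cite{STT} treated viscosity solutions in all dimensions.
Alazard and Koch \cite{AK} extended the flow to general fluid domains and proved that the interface eventually becomes analytic.
Periodic solutions decay exponentially \cite{Ng}.
On $\R^n$ there is no spectral gap, and the large-time results known to us are upper bounds for solutions that satisfy a size condition (see \cite{PS,GGPS}, which concern two fluids).
They leave open which profile a large solution approaches, how the nonlinearity enters the expansion, and whether the bounds are attained.
We answer these three questions for \eqref{M}, with no smallness or regularity assumption.

The nonlinearity of \eqref{M} has the same order as the dissipation, so the Duhamel formula alone does not control a large solution.
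Yamamoto and Sugiyama \cite{YS} met this obstruction for the drift-diffusion equation, and their idea was to separate two tasks.
The decay of derivatives is proved first, by a nonperturbative argument based on positivity.
The integral equation is then used only to produce profiles: the kernel is expanded against the moments of the data, and the result is substituted into the nonlinear term.
Our proof divides in a similar way.
For the first task, we use a comparison principle and Caffarelli's flatness theorem where they use an energy method.
For the second, we use an integral equation in which the time integration has been carried out exactly.
This allows the substitution to be repeated indefinitely and the result to be summed.

We work with the weak formulation of the evolution dam problem (cf.\ \cite{Gi}), which allows drops, bubbles and overhangs.
Let the initial saturation $\chi_0$ be a measurable function on $\R^{n+1}$ such that
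\begin{equation}\label{data}
\one_{\{y<-L\}}\le\chi_0\le\one_{\{y<L\}}
\end{equation}
for some $L>0$. A \emph{solution} is a pair $(\chi,p)$ that satisfies
\begin{equation}\label{weak}
\partial_t\chi=\Delta_Xp+\partial_y\chi,\quad \chi(0)=\chi_0,\quad 0\le\chi\le1,\quad p\ge0,\quad(1-\chi)p=0
\end{equation}
in distributions, where $X=(x,y)$.
On bounded time intervals we require that $\nabla_Xp$ be locally square integrable, that $p-y_-$ be bounded, and that $p$ vanish for large $y$.
A bounded Lipschitz solution of \eqref{M} gives such a pair through $\chi=\one_{\{y<f\}}$ and $p=(\phi-y)\chi$.
Indeed, $\partial_t\chi-\partial_y\chi=(1+\partial_tf)\delta(y-f)$ and $\Delta_Xp=(1-G(f)f)\delta(y-f)$.
Problem \eqref{weak} has exactly one solution (Proposition \ref{Bai}).

Put $\mu=\chi_0-\one_{\{y<0\}}$. We call
\begin{equation}\label{h}
h(t,x)=\iint P(t-y',x-x')\,\mu(x',y')\,dx'dy',\qquad t>L,
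\end{equation}
the \emph{linear part} of the solution.
It is harmonic in $(t,x)$, it solves $\partial_th+\Lambda h=0$, and $|h|\le L$.
For graph data it depends nonlinearly on $f_0$.
The integral equation mentioned above is
\begin{equation}\label{E}
f(t,x)=h\bigl(t+f(t,x),x\bigr)+Q[f(t)](x),
\end{equation}
where
\[
Q[f](x)=\int_{\R^n}\Pi\bigl(f(x)-f(x-z),z\bigr)dz,\qquad \Pi(a,z)=\int_0^aP(b,z)\,db .
\]
For $|a|<|z|$ we have $\Pi(a,z)=\sum_{j\ge2}c_ja^j|z|^{1-n-j}$.
Here $c_2=\kappa_n/2$, $|c_j|\le C^j$, and $c_j=0$ for odd $j$. Let
\[
Q_j(g_1,\dots,g_j)(x)=c_j\int_{\R^n}\prod_{i=1}^j\bigl(g_i(x)-g_i(x-z)\bigr)\,|z|^{1-n-j}dz .
\]
Repeated substitution in \eqref{E} gives the correction terms $T_k=T_k[h]$.
They are defined by $T_1=h$ and, for $k\ge2$, by
\begin{equation}\label{T}
T_k=\sum_{j\ge1}\frac{\partial_t^jh}{j!}\sum_{k_1+\dots+k_j=k-1}T_{k_1}\cdots T_{k_j}
+\sum_{j\ge2}\ \sum_{k_1+\dots+k_j=k}Q_j(T_{k_1},\dots,T_{k_j}).
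\end{equation}
Thus $T_k$ is a homogeneous polynomial of degree $k$ in $h$.
In Proposition \ref{T23} we compute
\begin{equation}\label{T2}
T_2=-\tfrac12\Lambda(h^2),\qquad T_3=\tfrac12\Lambda\bigl(h\Lambda(h^2)\bigr)+\tfrac16\Delta(h^3).
\end{equation}
The main theorem says that these terms sum to the solution.

\begin{theorem}\label{th1}
There are constants $C_0$ and $C$, depending only on $n$, with the following property.
If $\chi_0$ satisfies \eqref{data}, then for all $t\ge2C_0L$ we have $\chi(t)=\one_{\{y<f(t,x)\}}$, where
\[
f(t,x)=\sum_{k=1}^\infty T_k[h](t,x).
\]
Moreover, let $C_0L\le s\le t/2$ and $\omega=P(s)*|h(t-s)|$.
Then $C\|\omega\|_\infty/s\le\frac12$, and
\begin{equation}\label{main}
|\nabla^\beta T_k(t,x)|\le C\beta!\,\Bigl(\frac Cs\Bigr)^{|\beta|}\Bigl(\frac{C\|\omega\|_\infty}{s}\Bigr)^{k-1}\omega(x)
\end{equation}
for all $k\ge1$, $\beta\in\mathbb Z_+^n$ and $x\in\R^n$.
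\end{theorem}

No decay of the data is needed here.
For any bounded $f_0$, the choice $s=t/2$ together with \eqref{h} gives $\|f(t)-P(t)*f_0\|_\infty\le CL^2/t$.
For periodic data of mean zero, a fixed $s$ gives $f=h+O(e^{-2\lambda t})$, where $\lambda$ is the length of a shortest nonzero frequency.
The linear part also classifies the possible large-time behaviors.

\begin{theorem}\label{th2}
Two solutions coincide for all large $t$ if and only if they have the same linear part.
Every bounded harmonic function on a half-space $\{t>t_0\}$ is the linear part of a solution that starts from a graph at a sufficiently late time.
\end{theorem}

For localized data, let $\gamma=(\gamma_0,\gamma')\in\mathbb Z_+^{1+n}$ and define
\[
m_\gamma=\iint y^{\gamma_0}x^{\gamma'}\mu\,dxdy,\qquad
H_j=(-1)^j\sum_{|\gamma|=j}\frac{m_\gamma}{\gamma!}\,\partial_t^{\gamma_0}\nabla^{\gamma'}P,\qquad M=m_0 .
\]
For graph data, $m_\gamma=(\gamma_0+1)^{-1}\int x^{\gamma'}f_0^{\gamma_0+1}dx$.

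\begin{theorem}\label{th3}
Let $N\in\mathbb Z_+$, and assume \eqref{data} and $\iint(1+|x|)^N|\mu|\,dxdy<\infty$.
Then there are profiles $F_0,\dots,F_N\in L^1\cap L^\infty$ such that, for $1\le q\le\infty$,
\[
\Bigl\|f(t)-\sum_{j=0}^Nt^{-n-j}F_j(\cdot/t)\Bigr\|_q=o\bigl(t^{-n(1-\frac1q)-N}\bigr)\qquad\text{as }t\to\infty .
\]
Each $F_j$ is a universal polynomial in the moments $m_\gamma$ with $|\gamma|\le j$. In particular,
\[
F_j=H_j(1)\quad(j\le n),\qquad F_{n+1}=H_{n+1}(1)-\tfrac12M^2\Lambda\bigl(P(1)^2\bigr).
\]
If $\mu$ has compact support, then $|F_j(x)|\le CR^jP(1,x)$ with $C$ and $R$ depending on $\mu$, and
\[
f(t,x)=\sum_{j=0}^\infty t^{-n-j}F_j(x/t)\qquad\text{for all large }t .
\]
\end{theorem}

In \cite{YS}, logarithmic terms come from time integrals of moments of self-similar terms.
Theorem \ref{th3} shows that the one-phase Muskat problem has no such term at any order.

Finally, put $m=\iint x\mu\,dxdy$ and $E=\iint y\mu\,dxdy$.
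The number $E$ is the excess potential energy, and it equals $\frac12\|f_0\|_2^2$ for a graph.
Since $y\mu=|y||\mu|$, it is positive whenever $\mu\ne0$.

\begin{theorem}\label{th4}
Assume \eqref{data}, $\mu\neq0$ and $\iint(1+|x|)|\mu|\,dxdy<\infty$, and let $1\le q\le\infty$.
If $M\ne0$, then $t^{n(1-1/q)}\|f(t)\|_q\to|M|\,\|P(1)\|_q$ as $t\to\infty$.
If $M=0$, then
\[
\lim_{t\to\infty}t^{n(1-\frac1q)+1}\|f(t)\|_q=\|m\cdot\nabla P(1)+E\,\partial_tP(1)\|_q\ge E\|\partial_tP(1)\|_q>0 .
\]
The moment condition is sharp: there is $f_0\ne0$ with $|f_0(x)|\le C(1+|x|)^{-n-1}$ for which $\|f(t)\|_q$ decays exponentially.
\end{theorem}

Thus only two decay rates occur for localized data.
For the linearized equation, by contrast, compactly supported data with enough vanishing moments decay faster than any prescribed power.

Several ingredients are classical.
The reduction to an obstacle problem goes back to Baiocchi \cite{Ba} (see also \cite{To,EJ}).
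Propositions \ref{Bai} and \ref{flat} adapt it to our setting, and we claim no novelty for well-posedness or eventual smoothness (cf.\ \cite{AK}).
The identity behind \eqref{E} is a form of Richardson's law for harmonic moments \cite{Ri,EEK}.
Recovering $f$ from $h$ is an inverse problem of potential theory \cite{Is}.
At the formal level, \eqref{T} inverts Parker's series $h=\sum_{k\ge1}\Lambda^{k-1}(f^k)/k!$ from gravimetry \cite{Pa,Ol}.
Our argument does not cover two fluids, finite depth or surface tension.

\medskip
\noindent{\bf Notation.}
The symbols $\nabla$, $\Delta$, $*$ and $\|\cdot\|_q$ refer to $x\in\R^n$.
The symbols $\nabla_X$, $\Delta_X$ and $\star$ denote the gradient, the Laplacian and convolution in $\R^{n+1}$.
We write $y_-=\max\{-y,0\}$, and $B_r(x)$ for a ball in $\R^n$.
The formula for $P(y,x)$ is used for both signs of $y$.
With this convention $P/2$ is the $y$-derivative of the fundamental solution of $\Delta_X$, and $\int P(y,x)dx=\operatorname{sgn}y$.
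Unless stated otherwise, the positive constants $c$ and $C$ depend only on $n$.

\section{Preliminaries}
We begin with two known results.

\begin{lemma}[Phragm\'en--Lindel\"of principle]\label{PL}
Let $U\subset\R^{n+1}$ be an open subset of a half-space.
If $V\in C(\overline U)$ is subharmonic in $U$, bounded above, and nonpositive on $\partial U$, then $V\le0$.
\end{lemma}

\begin{lemma}[Caffarelli's flatness theorem \cite{Ca1,Ca2,PSU}]\label{Caf}
There are $\alpha_0,\delta,r_0\in(0,1)$, depending only on $n$, with the following property.
Let $w\ge0$ solve $\Delta_Xw=\one_{\{w>0\}}$ in the unit ball of $\R^{n+1}$, and let $|w-\frac12y_-^2|\le\delta$ there.
Then, in the cylinder $\{|x|<r_0,\ |y|<r_0\}$, the set $\{w>0\}$ is the subgraph $\{y<f(x)\}$ of a function with $\|f\|_{C^{1,\alpha_0}}\le C$.
\end{lemma}

Fix $\alpha=\alpha_0/2$.
A \emph{weight} is a function $\omega=P(1)*|g|$, where $g\in L^\infty(\R^n)$ is nonzero and may be complex valued. We set
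\[
\|u\|_\omega=\sup_{x}\ \omega(x)^{-1}\|u\|_{C^{1,\alpha}(B_1(x))},
\]
and we write $\|u\|$ when $\omega\equiv1$.
Then $\|u\|\le\|\omega\|_\infty\|u\|_\omega$ and $\|uv\|_\omega\le C\|u\|_\omega\|v\|$.

\begin{lemma}\label{wt}
Let $\omega=P(1)*|g|$, $h(\tau)=P(1+\tau)*g$ and $h_j=\partial_\tau^jh(0)/j!$. Then
\begin{equation}\label{w}
\sup_{|z|\le5}\omega(x+z)+\int_{\R^n}\frac{\omega(x-z)}{(1+|z|)^{n+1}}dz\le C\omega(x).
\end{equation}
Moreover, $h(\tau,x+\zeta)$ is holomorphic in $(\tau,\zeta)\in\mathbb C^{1+n}$ for $|\tau|,|\zeta|<2c$, and
\[
\|h_j(\cdot+\zeta)\|_\omega\le C^{j+1}\qquad(|\zeta|\le c,\ j\ge0).
\]
\end{lemma}
\begin{proof}
We have $P(1,x+z)\le CP(1,x)$ for $|z|\le5$, and $P(1)*P(1)=P(2)\le CP(1)$. These give \eqref{w}.
For small complex $\tau$ and $\zeta$, the number $(1+\tau)^2+\sum_i(x_i+\zeta_i)^2$ differs from $1+|x|^2$ by at most $\frac12(1+|x|^2)$.
Hence $|P(1+\tau,x+\zeta)|\le CP(1,x)$, and so $|h(\tau,x+\zeta)|\le C\omega(x)$.
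Cauchy's estimates and \eqref{w} give the last bound.
\end{proof}

The next lemma shows that $Q$ loses no derivatives.

\begin{lemma}\label{multi}
For every weight $\omega$ and every $j\ge2$,
\[
\|Q_j(g_1,\dots,g_j)\|_\omega\le C^j\|g_1\|_\omega\prod_{i=2}^j\|g_i\|.
\]
\end{lemma}
\begin{proof}
We may assume that $j$ is even and that the norms on the right equal $1$.
Fix $x_0$ and a radial $\eta\in C_c^\infty(B_2(0))$ that equals $1$ on $B_1(0)$.
Split the integral defining $Q_j$ with $\eta(z)$ and $1-\eta(z)$.

For $|z|\ge1$, the integrand has $C^{1,\alpha}(B_1(x_0))$ norm at most
\[
C^j\bigl(\omega(x_0)+\omega(x_0-z)\bigr)|z|^{-n-1}.
\]
By \eqref{w}, the part with $1-\eta$ therefore has norm at most $C^j\omega(x_0)$.

On $B_1(x_0)$, the part with $\eta$ involves the $g_i$ only in $B_3(x_0)$.
After dividing $g_1$ by $\omega(x_0)$, we may assume $\|g_i\|_{C^{1,\alpha}(B_3(x_0))}\le C$ for all $i$.
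Put $D_i(x,z)=(g_i(x)-g_i(x-z))/|z|$, so that
\begin{equation}\label{D}
|D_i|\le C,\qquad \bigl|D_i(x,z)-\nabla g_i(x)\cdot z/|z|\bigr|\le C|z|^\alpha .
\end{equation}
The part with $\eta$ is then bounded by $C^j$.
Its derivative $\partial_l$ is $c_j$ times a sum of $j$ terms of the form
\[
S(x)=\int\bigl(b(x)-b(x')\bigr)K(x,x')\,dx',\qquad K(x,x')=\frac{\eta(z)}{|z|^n}\prod_{i'\ne i}D_{i'}(x,z),
\]
where $b=\partial_lg_i$ and $z=x-x'$. The kernel satisfies
\[
|K|\le C^j|z|^{-n},\qquad|\nabla_xK|\le C^j|z|^{-n-1},\qquad\sup_{r>0}\Bigl|\int_{|z|>r}K\,dx'\Bigr|\le C^j .
\]
The last bound follows from \eqref{D}, because a product of $j-1$ linear forms in $z/|z|$ is odd.
In particular $|S|\le C^j$.

Now let $x,\bar x\in B_1(x_0)$ and $r=|x-\bar x|$.
The region $|x'-x|\le2r$ contributes at most $C^jr^\alpha$ to each of $S(x)$ and $S(\bar x)$.
On its complement, the difference of the two integrands is
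\[
\bigl(b(x)-b(\bar x)\bigr)K(x,x')+\bigl(b(\bar x)-b(x')\bigr)\bigl(K(x,x')-K(\bar x,x')\bigr).
\]
The integral of this expression is bounded by $C^jr^\alpha+C^jr\int_{|z|>2r}|z|^{\alpha-n-1}dz\le C^jr^\alpha$.
Hence $\|S\|_{C^\alpha(B_1(x_0))}\le C^j$, which proves the lemma.
\end{proof}

We turn to the solution of \eqref{weak}.
In the falling frame, $\tilde\chi(t,x,y)=\chi(t,x,y-t)$ and $\tilde p(t,x,y)=p(t,x,y-t)$ satisfy $\partial_t\tilde\chi=\Delta_X\tilde p$. Let
\[
W(t)=\int_0^t\tilde p(t')\,dt',\qquad W^a(t)=\tfrac12(y-t-a)_-^2-\tfrac12(y-a)_-^2 .
\]
The function $W^a$ corresponds to the fluid at rest at level $a$.

\begin{proposition}\label{Bai}
Under \eqref{data}, problem \eqref{weak} has a unique solution. For every $t>0$,
\begin{equation}\label{obs}
\Delta_XW=\tilde\chi-\chi_0=(1-\chi_0)\one_{\{W>0\}},\qquad W^{-L}\le W\le W^L .
\end{equation}
\end{proposition}
\begin{proof}
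Call a continuous $V$ a subsolution if $\Delta_XV\ge1-\chi_0$ in $\{V>0\}$ and $V$ vanishes for large $y$.
Call it a supersolution if $V\ge0$ and $\Delta_XV\le1-\chi_0$.
If $V_1$ is a subsolution, $V_2$ is a supersolution, and $V_1-V_2$ is bounded above, then $V_1\le V_2$.
This is Lemma \ref{PL} on $\{V_1>V_2\}$.
By \eqref{data}, $W^{-L}(t)$ is a subsolution and $W^L(t)$ is a supersolution, and their difference is bounded.

\emph{Uniqueness and \eqref{obs}.}
Let $(\chi,p)$ be a solution.
Take a test function $\xi\ge0$ supported in $t>0$, and put $\psi=\xi\min\{\tilde p/\varepsilon,1\}$.
Since $\tilde\chi=1$ where $\psi>0$, we have $(\tilde\chi(t)-\tilde\chi(t-\tau))\psi(t)\ge0$.
Integrate this inequality, use the equation, divide by $\tau$, and let $\tau\downarrow0$.
We obtain $\iint\nabla_X\tilde p\cdot\nabla_X\psi\le0$, and hence
\[
\iint\min\{\tilde p/\varepsilon,1\}\,\nabla_X\tilde p\cdot\nabla_X\xi\le0 .
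\]
Letting $\varepsilon\to0$ gives $\partial_t\tilde\chi=\Delta_X\tilde p\ge0$.
Consequently $(1-\tilde\chi(t))\tilde p(t')=0$ for almost every $t'<t$, and so $\tilde\chi(t)=1$ on $\{W(t)>0\}$.
Also $\Delta_XW=\tilde\chi-\chi_0$ is bounded, so it vanishes almost everywhere on $\{W=0\}$.
This proves the equation in \eqref{obs}.
Since $W-W^0$ is bounded, comparison gives the two bounds and uniqueness.

\emph{Existence.}
Solve the obstacle problem in \eqref{obs} in large balls with boundary values $W^{-L}(t)$.
The solutions lie between $W^{-L}(t)$ and $W^L(t)$.
By interior elliptic estimates, a subsequence converges to a solution $W(t)$ in $\R^{n+1}$.
By comparison, $V=W(t+\tau)-W(t)$ is nonnegative, and therefore subharmonic by the equation.
It is harmonic for $y<t-L$ and vanishes for $y\ge t+\tau+L$, and $V+\tau y$ is bounded for $y<0$.
Lemma \ref{PL} gives
\[
\tau(y-t+L)_-\le V\le\tau(y-t-\tau-L)_- .
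\]
Thus $W$ is locally Lipschitz in $t$, and $\tilde p=\partial_tW$ has the required pointwise bounds.
Caccioppoli's inequality for $V/\tau$ bounds $\nabla_X\tilde p$ in $L^2_{\rm loc}$.
Finally, $\tilde p=0$ almost everywhere on $\{W=0\}$.
Hence $\tilde p$ and $\tilde\chi=\chi_0+\Delta_XW$ define a solution.
\end{proof}

From now on, $w(x,y)=W(t,x,y+t)$ denotes the same function in the original frame.
The a priori bound on derivatives is the following.

\begin{proposition}\label{flat}
Let $C_0$ be large and $C_0L\le s\le t/2$.
Then $\chi(t)=\one_{\{y<f(t,x)\}}$ with $|f|\le L$.
The function $\tilde f(x)=f(t,sx)/s$ satisfies $\|\tilde f\|\le C(L/s)^\theta$ for some $\theta=\theta(n)>0$.
\end{proposition}
\begin{proof}
For $y>L-t$ we have $\chi_0(x,y+t)=0$. In this region \eqref{obs} reads
\[
\Delta_Xw=\chi(t)=\one_{\{w>0\}},\qquad\tfrac12(y+L)_-^2\le w\le\tfrac12(y-L)_-^2 .
\]
Also $w>0$, and hence $\chi(t)=1$, for all $y<-L$.
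The function $s^{-2}w(sX)$ differs from $\frac12y_-^2$ by at most $2L/s$ in every unit ball centered on $\{y=0\}$.
Its free boundary lies in $\{|y|\le L/s\}$.
Lemma \ref{Caf} shows that this free boundary is a graph $\tilde f$ with $\|\tilde f\|_{C^{1,\alpha_0}}\le C$.
Interpolation with $\|\tilde f\|_\infty\le L/s$ gives the claim.
\end{proof}

For a bounded Lipschitz function $f$, put
\[
\nu_f=\one_{\{y<f(x)\}}-\one_{\{y<0\}},\qquad U_f=P\star\nu_f-2y_- .
\]
The convolution is bounded and continuous, because $\nu_f$ is supported in a slab.
Since $\Delta_XU_f=2\partial_y\one_{\{y<f\}}$, the function $U_f$ is harmonic above the graph of $f$, and it is bounded there.
We have
\[
\int_0^{f(x')}P\bigl(f(x)-y',x-x'\bigr)dy'=\Pi\bigl(f(x),x-x'\bigr)-\Pi\bigl(f(x)-f(x'),x-x'\bigr)
\]
and $\int\Pi(a,z)dz=|a|$. Therefore
\begin{equation}\label{trace}
U_f(x,f(x))=|f(x)|-Q[f](x)-2f(x)_-=f(x)-Q[f](x).
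\end{equation}

\begin{proposition}\label{exact}
For $t\ge2C_0L$,
\begin{equation}\label{U}
U_{f(t)}(x,y)=h(t+y,x)\qquad\text{whenever }y\ge f(t,x).
\end{equation}
In particular, \eqref{E} holds.
\end{proposition}
\begin{proof}
By \eqref{obs}, the function $v=w-\frac12y_-^2+\frac12(y+t)_-^2$ is bounded, and
\[
\Delta_Xv=\varrho,\qquad \varrho(x,y)=\nu_{f(t)}(x,y)-\mu(x,y+t).
\]
The function $\varrho$ is bounded and supported in a slab.
Hence $2\partial_yv-P\star\varrho$ is bounded and harmonic, so it equals a constant $A$.

Outside the slab $v$ is bounded and harmonic, so $\partial_yv\to0$ as $y\to\pm\infty$.
For $y'$ in the slab, $\|P(y-y')+P(-y-y')\|_1\to0$ uniformly as $y\to\infty$.
It follows that $(P\star\varrho)(x,y)+(P\star\varrho)(x,-y)\to0$.
Adding the identities at $y$ and $-y$, we find $A=0$.

For $y>L-t$, the identity $2\partial_yv=P\star\varrho$ becomes
\[
2\partial_yw=U_{f(t)}(x,y)-h(t+y,x).
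\]
On $\{y\ge f(t,x)\}$ the nonnegative $C^1$ function $w$ vanishes, and therefore so does $\partial_yw$.
This proves \eqref{U}, and \eqref{trace} then gives \eqref{E}.
\end{proof}

It remains to solve \eqref{E}.

\begin{proposition}\label{series}
Let $g$, $\omega$ and $h$ be as in Lemma \ref{wt}, let $\vartheta=\|\omega\|_\infty$, and evaluate $T_k[h]$ at $\tau=0$. Then
\begin{equation}\label{Tk}
\|T_k\|_\omega\le C^k\vartheta^{k-1},\qquad|\nabla^\beta T_k(x)|\le C^{k+|\beta|}\beta!\,\vartheta^{k-1}\omega(x).
\end{equation}
There are $r_1,r_2>0$, depending only on $n$, with the following property.
If $g$ is real and $\vartheta\le r_1$, then $\sum_kT_k$ is the unique real solution of
\[
f(x)=h(f(x),x)+Q[f](x)
\]
with $\|f\|\le r_2$. For $g=0$, this solution is $f=0$.
\end{proposition}
\begin{proof}
Put $a_k=\vartheta\|T_k\|_\omega$, so that $\|T_k\|\le a_k$.
Lemmas \ref{wt} and \ref{multi} and the recursion \eqref{T} give $a_1\le C\vartheta$ and
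\[
a_k\le C\vartheta\sum_{j\ge1}C^j\sum_{k_1+\dots+k_j=k-1}a_{k_1}\cdots a_{k_j}
+\sum_{j\ge2}C^j\sum_{k_1+\dots+k_j=k}a_{k_1}\cdots a_{k_j}.
\]
By induction $a_k\le b_k\vartheta^k$, where $b(\lambda)=\sum_{k\ge1}b_k\lambda^k$ solves
\[
b=\frac{C\lambda+C^2b^2}{1-Cb}.
\]
The implicit function theorem shows that $b$ is analytic near $0$.
Hence $b_k\le C^k$ with a new constant, and the first bound in \eqref{Tk} follows.

The same argument applies to $h(\cdot,\cdot+\zeta)$ for complex $|\zeta|\le c$.
The resulting $T_k$ is holomorphic in $\zeta$, and for real $\zeta$ it is the translate $T_k(\cdot+\zeta)$.
Cauchy's estimates give the second bound.

If $\|f\|\le r_2$ and $r_2$ is small, then $f$ has Lipschitz constant less than $1$ and $|f|<c$.
The equation can then be written as
\[
f=\Psi(f):=\sum_{j\ge0}h_jf^j+\sum_{j\ge2}Q_j(f,\dots,f).
\]
We have $\|h_j\|\le C^{j+1}\vartheta$.
By Lemma \ref{multi} with $\omega\equiv1$, the Lipschitz constant of $\Psi$ on this ball is at most $C(\vartheta+r_2)$.
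This is less than $1$ when $r_1$ and $r_2$ are small, which gives uniqueness, also for $g=0$.

After decreasing $r_1$, we have $\sum_k\|T_k\|\le C\vartheta\le r_2$.
The series $\Psi(\sum_kT_k)$ converges absolutely and may be rearranged by degree.
By \eqref{T}, it equals $\sum_kT_k$.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{th1}}
Equation \eqref{E} and the recursion \eqref{T} are invariant under time translation.
They are also invariant under the scaling
\[
f(t,x)\mapsto s^{-1}f(st,sx),\qquad h(t,x)\mapsto s^{-1}h(st,sx).
\]
Fix $C_0L\le s\le t/2$, and put
\[
\tilde f(x)=s^{-1}f(t,sx),\qquad\tilde h(\tau,x)=s^{-1}h(t+s\tau,sx),\qquad g(x)=s^{-1}h(t-s,sx).
\]
Then $\tilde h(\tau)=P(1+\tau)*g$.
The associated weight is $s^{-1}\omega(sx)$, and its supremum is at most $L/s\le1/C_0$.
By Proposition \ref{exact},
\[
\tilde f(x)=\tilde h(\tilde f(x),x)+Q[\tilde f](x).
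\]
By Proposition \ref{flat}, $\|\tilde f\|\le CC_0^{-\theta}$.
If $C_0$ is large, Proposition \ref{series} applies and gives $\tilde f=\sum_kT_k[\tilde h]$.
Undoing the scaling in this identity and in \eqref{Tk} proves the theorem.
\hfill$\square$

\subsection{Proof of Theorem \ref{th2}}
If two solutions have the same linear part, they coincide for large $t$ by Theorem \ref{th1}.
If they coincide at some large time, then their linear parts agree on a half-space by \eqref{U}.
They then agree on their common domain by analyticity.

Now let $h$ be bounded and harmonic in $\{t>t_0\}$.
Then $h(t)=P(s)*h(t-s)$ whenever $s>0$ and $t-s>t_0$.
Choose $s$ large compared with $\|h\|_\infty$, and choose $t_1>t_0+s$.
The rescaled Proposition \ref{series} shows that $f_1=\sum_kT_k[h](t_1)$ satisfies
\[
f_1(x)=h\bigl(t_1+f_1(x),x\bigr)+Q[f_1](x),\qquad\|f_1\|_\infty\le C\|h\|_\infty<s .
\]
The function $U_{f_1}(x,y)-h(t_1+y,x)$ is bounded and harmonic above the graph of $f_1$.
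By \eqref{trace}, it vanishes on that graph.
By Lemma \ref{PL}, it vanishes above the graph as well. Thus
\[
h(t_1+y,x)=(P\star\nu_{f_1})(x,y)\qquad\text{for }y>\|f_1\|_\infty .
\]
In view of \eqref{h}, this says that $h$ is the linear part of the solution that starts from $f_1$ at time $t_1$.
\hfill$\square$

\subsection{Proof of Theorem \ref{th3}}
Let $Y$ be one of the complex Banach spaces
\[
Y_1=L^1\cap L^\infty,\qquad Y_2=\{g:\ g/P(1)\in L^\infty\}.
\]
For $g\in Y$, let $\mathcal T_k(g)$ be the value at $t=1$ of $T_k[P(t-\frac12)*g]$.
In both spaces $\|P(\frac12)*|g|\|_Y\le C\|g\|_Y$.
The rescaled estimate \eqref{Tk} therefore gives $\|\mathcal T_k(g)\|_Y\le C^k\|g\|_Y^k$.
Each $\mathcal T_k$ is a homogeneous polynomial of degree $k$.
Hence $\mathcal T=\sum_k\mathcal T_k$ is holomorphic and Lipschitz on a small ball of $Y$.

Put $\sigma=1/t$. By Theorem \ref{th1} and scaling,
\begin{equation}\label{sig}
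t^{-1}f(t,t\,\cdot)=\mathcal T(g_\sigma),\qquad
g_\sigma=\sigma^{n+1}\iint P\bigl(\tfrac12-\sigma y',\cdot-\sigma x'\bigr)\mu(x',y')\,dx'dy' .
\end{equation}
The map $(\tau,z)\mapsto P(\frac12-\tau,\cdot-z)$ is smooth from $\{|\tau|\le\frac14\}\times\R^n$ to $Y_1$, and each of its derivatives is bounded.
Taylor's formula and dominated convergence give, in $Y_1$,
\[
g_\sigma=g^N_\sigma+o(\sigma^{n+1+N}),\qquad g_\sigma^N=\sum_{j=0}^N\sigma^{n+1+j}H_j(\tfrac12).
\]
Since $\mathcal T$ is Lipschitz, $\mathcal T(g_\sigma)=\mathcal T(g^N_\sigma)+o(\sigma^{n+1+N})$.

The function $\sigma\mapsto\mathcal T(g_\sigma^N)$ is holomorphic near $0$ and vanishes to order at least $n+1$.
For $j\le N$, define $F_j$ as its coefficient of $\sigma^{n+1+j}$.
This coefficient is a universal polynomial in $H_0,\dots,H_j$, and hence in the moments $m_\gamma$ with $|\gamma|\le j$. We obtain
\[
t^{-1}f(t,t\,\cdot)=\sum_{j=0}^Nt^{-n-1-j}F_j+o(t^{-n-1-N})\qquad\text{in }L^1\cap L^\infty .
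\]
Changing variables in the $L^q$ norm gives the stated expansion.

We have $\mathcal T_1(H_j(\frac12))=H_j(1)$ and $\mathcal T_k(g^N_\sigma)=O(\sigma^{k(n+1)})$.
So the terms with $k\ge2$ do not contribute to $F_j$ for $j\le n$.
Their only contribution to $F_{n+1}$ is $\mathcal T_2(MP(\frac12))$, which equals $-\frac12M^2\Lambda(P(1)^2)$ by \eqref{T2}.

Finally, suppose that $\mu$ has compact support.
The bound on $P$ for complex arguments, from the proof of Lemma \ref{wt}, shows that $\sigma\mapsto g_\sigma\in Y_2$ is holomorphic near $\sigma=0$.
Hence so is $\sigma\mapsto\mathcal T(g_\sigma)\in Y_2$, and its Taylor coefficients are the $F_j$.
Cauchy's estimates give $\|F_j\|_{Y_2}\le CR^j$, and \eqref{sig} gives the convergent expansion.
\hfill$\square$

\subsection{Proof of Theorem \ref{th4}}
Apply Theorem \ref{th3} with $N=1$. Since $n\ge1$,
\[
F_0=MP(1),\qquad F_1=-m\cdot\nabla P(1)-E\,\partial_tP(1).
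\]
This gives both limits.
The even part of $F_1$ is $-E\,\partial_tP(1)$, so $\|F_1\|_q\ge E\|\partial_tP(1)\|_q>0$.

For the last assertion, take a nonzero real Schwartz function $g$ whose Fourier transform is supported in $\{1\le|\xi|\le2\}$.
Put $h(t)=P(t)*g$.
Each $h(t)$ is a Schwartz function, and $\|h(t)\|_q\le C_ge^{-t/2}$.
Let $f_1$ be the datum constructed from $h$ in the proof of Theorem \ref{th2}.
It is nonzero, because its linear part is nonzero.
By \eqref{Tk},
\[
|f_1|\le CP(s)*|h(t_1-s)|\le C_g(1+|x|)^{-n-1}.
\]
Apply Theorem \ref{th1} with the time origin moved to $t_1$.
For large $t$ it gives $\|f(t)\|_q\le C\|h(\frac{t+t_1}2)\|_q$, and the right-hand side decays exponentially.
\hfill$\square$

\subsection{Properties of the correction terms}
We close by verifying the formulas for the first two nonlinear terms.

\begin{proposition}\label{T23}
The terms $T_2$ and $T_3$ defined by \eqref{T} are given by \eqref{T2}.
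\end{proposition}
\begin{proof}
The formula $\Lambda u(x)=\kappa_n\,{\rm p.v.}\!\int(u(x)-u(x-z))|z|^{-n-1}dz$ gives
\[
2Q_2(u,v)=u\Lambda v+v\Lambda u-\Lambda(uv)
\]
for smooth $u$ and $v$ that are bounded together with their derivatives.
Since $\partial_th=-\Lambda h$,
\[
T_2=h\,\partial_th+Q_2(h,h)=-\tfrac12\Lambda(h^2).
\]
Next, $Q_3=0$ and $\Lambda^2=-\Delta$, so
\begin{align*}
T_3&=T_2\,\partial_th+\tfrac12h^2\partial_t^2h+2Q_2(h,T_2)\\
&=-\tfrac12h^2\Delta h+\tfrac12h\Delta(h^2)+\tfrac12\Lambda\bigl(h\Lambda(h^2)\bigr).
\end{align*}
The first two terms in the last line add up to $\frac16\Delta(h^3)$.
\end{proof}

\end{document}
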